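\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\def\rO{{\rm O}}\def\rU{{\rm U}}
\def\ZO{Z^{\rm(O)}}\def\ZU{Z^{\rm(U)}}
\def\FO{F^{\rm(O)}}\def\FU{F^{\rm(U)}}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\CH{\mathcal H}\def\CM{\mathcal M}
\def\gp{\mathfrak p}\def\eps{\varepsilon}

\begin{document}

\title{On the range of validity of large $N$ universality\\ for integrals over the orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $A$ and $B$ both symmetric or both skew-symmetric, the large $N$ free energy of $\int DO\,\exp N\Tr(AOBO^t)$ is half of its unitary counterpart. Zuber conjectured the same for all real matrices, and this is known at small coupling. It is shown that the conjecture is false at large coupling, even for normal matrices with ten distinct eigenvalues. A converse to Zuber's theorem follows: a real matrix, taken with growing multiplicity, obeys the rule against every real $B$ if and only if it is symmetric, or skew-symmetric up to a scalar. The rule also fails, for a suitable $B$, when $A$ has independent Gaussian entries.
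\end{abstract}

\section{Introduction}

Consider the two Harish-Chandra--Itzykson--Zuber (HCIZ) integrals \cite{HC,IZ}
\begin{equation}
\ZO(A,B)=\int_{\rO(N)}\! DO\, e^{N\Tr AOBO^t},\qquad
\ZU(A,B)=\int_{\rU(N)}\! DU\, e^{2N\re\Tr AUBU^\dagger},
\end{equation}
where $A$ and $B$ are real $N\times N$ matrices and the Haar measures have mass one. Put $F=N^{-2}\log Z$ and
\begin{equation}
\delta(A,B)=\tfrac12\FU(A,B)-\FO(A,B).
\end{equation}
The universality property of Zuber \cite{Zu}, or ``$\frac12$-rule'', says that $\delta\to0$ as $N\to\infty$ when $A$ and $B$ are both symmetric or both skew-symmetric. Zuber conjectured that no symmetry is needed, after a check to fourth order in $A$ and $B$. Collins, Guionnet and Maurel-Segala \cite{CGM} proved this at small coupling. Our aim is to decide what happens at arbitrary coupling.

In section 2 we disprove the conjecture within the class of normal matrices, the natural common extension of Zuber's two cases (Theorem \ref{normal}). In section 3 we deduce that, for matrices of the form $A\otimes I$, these two cases are the only ones in which the rule holds for all $B$ (Theorem \ref{converse}). We also show that for a Gaussian matrix $A$ the discrepancy can grow linearly with the coupling (Theorem \ref{gauss}). Section 4 contains comments, open questions and a note on earlier work. Two lemmas are proved in the appendices.

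\section{The case of normal matrices}

\subsection{Notation and known results}\label{known}

We write $G$ for $\rO(N)$ or $\rU(N)$, with $\beta=1$ or $2$ respectively. The operator norm is $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and $A^{(n)}=A\otimes I_n$. A subspace and its orthogonal projection carry the same name. The letter $C$ denotes constants independent of $N$, and $\Delta$ is the Vandermonde determinant.

Decompose $A=A_1+iA_2$ and $B^t=B_1+iB_2$ with $A_\mu,B_\mu$ Hermitian. Then $A_1,B_1$ are real, $A_2,B_2$ are purely imaginary, and
\begin{equation}\label{split}
\re\Tr AUBU^\dagger=\Tr A_1UB_1U^\dagger+\Tr A_2UB_2U^\dagger .
\end{equation}
Two elementary bounds will be used:
\begin{equation}\label{elem}
|F(A,B)-F(A',B)|\le \frac2N\|A-A'\|_2\|B\|_2,\qquad
{\rm Haar}\{\|U-1\|\le r\}\ge (r/3)^{2N^2}.
\end{equation}
For $\FU$ the first one allows complex $A,A'$. The second holds for $r\le1$, by the usual volume bound on an $r$-net.

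Call a real matrix $A$ \emph{collinear} if $A_2=0$ or $A_1$ is scalar. Equivalently, its numerical range lies in a line. For such $A$ only one of $B_1,B_2$ matters in (\ref{split}), and the known result reads
\begin{equation}\label{rule}
\delta(A_N,B_N)\to0\quad\hbox{if the $A_N$ are collinear and $\|A_N\|,\|B_N\|$ are bounded.}
\end{equation}
The symmetric case is proved rigorously in \cite{GZ}, for convergent spectral measures and hence, by taking subsequences, in general.

The skew-symmetric case follows from Harish-Chandra's determinants, as listed in \cite{Zu}. For even $N$ the unitary determinant factors into a determinant of $\cosh$'s and one of $\sinh$'s. This gives $\ZU=\ZO\tilde Z$, where $\tilde Z$ is the integral over $\rO(N+1)$ with $A,B$ bordered by zeros. A Haar matrix of size $N+1$ is a bounded rank perturbation of one of size $N$, so bordering changes $\log Z$ by $O(N)$. Hence $\delta=O(1/N)$ for either parity of $N$.

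\subsection{The large $N$ limit for a pair of normal matrices}

Let $\sigma=\diag(1,-1)$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $0<\eps<\frac12$ and $\rho=1-\eps$, define two real normal matrices on $\R^{10}=\R^2\oplus(\R^2)^{\otimes3}$ by
\begin{align}
A_\eps&=\rho\sigma\ \oplus\ \big[\sigma\otimes1\otimes1+1\otimes J\otimes(1+\rho\sigma)\big],\\
B_\eps^t&=\rho J\ \oplus\ \big[\sigma\otimes1\otimes(1+\rho\sigma)+1\otimes J\otimes1\big].
\end{align}

\begin{theorem}\label{normal}
There is an absolute constant $C$ such that, for all $t\ge t_0(\eps)$,
\begin{equation}
\liminf_{n\to\infty}\delta\big(A_\eps^{(n)},\,tB_\eps^{(n)}\big)\ \ge\ \frac1{400}\log\frac1\eps-C .
\end{equation}
In particular the $\frac12$-rule fails for real normal matrices, by an arbitrarily large amount.
\end{theorem}

The proof occupies the rest of this section. Here $N=10n$, $A=A_\eps^{(n)}$ and $B=B_\eps^{(n)}$. The constants in $O(\cdot)$ and $\asymp$ do not depend on $n$, $\eps$ or $t$.

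\subsubsection{Reduction to the ground states.}

The space $\C^N$ splits into five blocks of dimension $2n$. The block $\CH_0$ comes from the first summand. For $c=(c_1,c_2)\in\{\pm1\}^2$, the block $\CH_c$ is the part of the second summand where $\sigma\otimes1\otimes1=c_1$ and $1\otimes J\otimes1=ic_2$. Complex conjugation maps $\CH_c$ to $\CH_{\bar c}$, where $\bar c=(c_1,-c_2)$ and $\bar0=0$. The joint eigenvalues $a$ of $(A_1,A_2)$ and $b$ of $(B_1,B_2)$ are
\[
\begin{array}{lll}
a=(\pm\rho,0),& b=(0,\pm\rho)&\hbox{on }\CH_0,\\[2pt]
a=(c_1,c_2(1\pm\rho)),\quad& b=(c_1(1\pm\rho),c_2)\quad&\hbox{on }\CH_c .
\end{array}
\]
With $\Pi_a,\Pi'_b$ the spectral projections, define a quadratic form on matrices by
\begin{equation}
E(X)=\sum_{a,b}\big(|b_1|-a_1b_1+|a_2|-a_2b_2\big)\,\|\Pi_aX\Pi'_b\|_2^2 .
\end{equation}
For unitary $U$ we have $\re\Tr AUBU^\dagger=\Tr(|A_2|+|B_1|)-E(U)$, and the constant term cancels in $\delta$. The coefficient in $E$ vanishes if $a$ and $b$ belong to the same block, and lies in $[\eps^2,8]$ otherwise. So $E$ vanishes on $G$ exactly along the block-diagonal subgroup
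\[
K=\rU(2n)^5\quad(\beta=2),\qquad K\cong\rO(2n)\times\rU(2n)^2\quad(\beta=1).
\]
Let $\gp$ consist of the elements of the Lie algebra of $G$ whose diagonal blocks vanish. Its dimension is $q=80n^2$ for $\beta=2$ and $q=40n^2-4n$ for $\beta=1$. For $D\in K$ put $B^D_\mu=DB_\mu D^\dagger$. Expanding $E(e^XD)$ to second order in $X\in\gp$ gives
\begin{equation}
E(XD)=\tfrac12\langle X,L_DX\rangle,\qquad L_DX=\sum_{\mu=1,2}[A_\mu,[B^D_\mu,X]] .
\end{equation}
In each block one of $A_\mu,B_\mu^D$ is scalar. These matrices therefore commute, and $L_D$ is a self-adjoint operator on $\gp$ with $2\eps^2\le L_D\le16$. Appendix A shows that Laplace's method applies uniformly in $N$:

\begin{lemma}\label{laplace}
For $t\ge t_0(\eps)$ and all $n$,
\[
\int_G e^{-\beta NtE(U)}DU=e^{O(N^2)}\,t^{-q/2}I_\beta,\qquad I_\beta=\int_K(\det\nolimits_\gp L_D)^{-1/2}\,dD .
\]
\end{lemma}

The powers of $t$ cancel in $\delta$ as $n\to\infty$. It remains to compare $I_2^{1/2}$ with $I_1$.

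\subsubsection{The determinant.}

For a projection $P$ write $\tilde P=\eps+2\rho P$. For $c\ne0$, define projections of rank $n$ by
\[
\tilde P_c=c_2A_2,\quad\tilde Q_c=c_1B_1^D\quad\hbox{on }\CH_c,\qquad
\tilde P'_c=1-c_1A_1,\quad\tilde Q'_c=1-c_2B_2^D\quad\hbox{on }\CH_0 .
\]
Two projections $P,Q$ of rank $n$ split $\C^{2n}$ into $n$ invariant planes on which both have rank one. Each plane carries a number $x=1-\Tr PQ\in[0,1]$. Call these numbers $x_{c,i}$ for $(P_c,Q_c)$ and $x'_{c,i}$ for $(P'_c,Q'_c)$. Then
\begin{equation}
x'_{c,i}=\tfrac12(1-c_1c_2u_i),
\end{equation}
where $u_1,\dots,u_n$ are the eigenvalues of the compression of $B_2^D/\rho$ to $\ker(A_1-\rho)$.

The operator $L_D$ preserves each space ${\rm Hom}(\CH_{c'},\CH_c)$. It splits there into $n^2$ pieces of dimension four, one for each pair of planes. Let $x,x'$ be the numbers carried by the two planes. There are three cases.

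(i) If $c'=0$, then $L_DX=\tilde Q_cX\tilde P'_c+\tilde P_cX\tilde Q'_c$. On a plane, $\det\tilde P=\kappa:=\eps(2-\eps)$, and $\tilde P^{-1}\tilde Q$ has eigenvalues $r^{\pm1}$ with $r+r^{-1}=2+4\rho^2x/\kappa$. The determinant of the piece is
\[
\kappa^4\prod_{\pm,\pm}(r^{\pm1}+r'^{\pm1})=\kappa^4(r+r^{-1}+r'+r'^{-1})^2\asymp\eps^2(\eps+x+x')^2 .
\]

(ii) If $c,c'$ differ in exactly one sign, $L_DX$ equals $2(\tilde P_cX+X\tilde P_{c'})$ or $2(\tilde Q_cX+X\tilde Q_{c'})$. The determinant of the piece is $\asymp\eps$.

(iii) If $c'=-c$, then $L_DX=2(\tilde P_c+\tilde Q_c)X+2X(\tilde P_{c'}+\tilde Q_{c'})$. The eigenvalues are $4(2\pm\rho\sqrt{1-x}\pm\rho\sqrt{1-x'})$, and their product is $\asymp\eps+x+x'$.

The product over all unordered pairs of blocks is thus $e^{O(n^2)}\eps^{12n^2}W$, where
\begin{equation}\label{W}
W=\prod_{i,j=1}^n\Big[\prod_{c\ne0}(\eps+x'_{c,i}+x_{c,j})^2\prod_{\{c,-c\}}(\eps+x_{c,i}+x_{-c,j})\Big]
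\end{equation}
and the last product has two factors.

For $\beta=2$ the complexification of $\gp$ contains each ordered pair of distinct blocks once. For $\beta=1$ it is the skew-symmetric part of that space. Transposition commutes with $L_D$ and exchanges the pairs $(c,c')$ and $(\bar c',\bar c)$. The four fixed pairs $(c,\bar c)$ are of type (ii), and on their skew-symmetric part the eigenvalue $4\eps$ has multiplicity $n(n-1)/2$. Hence
\begin{equation}\label{I}
I_2=e^{O(n^2)}\eps^{-12n^2}\int_KW^{-1}dD,\qquad
I_1=e^{O(n^2)}\eps^{-6n^2+n}\int_KW^{-1/2}dD .
\end{equation}

\subsubsection{The unitary case.}

Under the Haar measure of $\rU(2n)$, the $n$ numbers $x_i$ have the Jacobi density proportional to $\Delta(x)^2$ on $[0,1]^n$ \cite{Co}. By homogeneity they all lie in $[0,\eps]$ with probability $\eps^{n^2}$. Impose this on the three independent families $x'_{(1,1)}=x'_{(-1,-1)}$, $x_{(1,1)}$ and $x_{(-1,-1)}$. Then $W\le e^{O(n^2)}\eps^{5n^2}$, so that
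\begin{equation}\label{lowU}
\int_KW^{-1}dD\ge e^{O(n^2)}\eps^{-2n^2}.
\end{equation}

\subsubsection{The orthogonal case.}

Now conjugate blocks carry the same numbers. We have two Jacobi families $y=x_{(1,\pm1)}$ and $z=x_{(-1,\pm1)}$, independent of each other and of $u$.

To find the law of $u$, let $\Gamma_1,\Gamma_2$ be real $n\times n$ matrices with independent standard Gaussian entries, and write
\[
(\Gamma_1+i\Gamma_2)^\dagger(\Gamma_1+i\Gamma_2)=S+iY,\qquad Y=\Gamma_1^t\Gamma_2-\Gamma_2^t\Gamma_1 .
\]
The compression of $J\otimes I_n$ to a uniformly distributed real $n$-plane is $S^{-1/2}YS^{-1/2}$. The square Wishart matrix $S+iY$ has density proportional to $e^{-\Tr S/2}$ on the positive cone. The compression is therefore uniform among real skew-symmetric contractions. So the $u_i$ come in opposite pairs, with one zero if $n$ is odd. By Weyl's formula the $m=\lfloor n/2\rfloor$ positive ones have density proportional to $\Delta(u^2)^2\prod u_i^{2(n-2m)}$.

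The normalizing constants of these densities are $e^{O(n^2)}$, by Jensen's inequality. Put $w_i=1-u_i$ for the positive $u_i$. Up to a factor $e^{O(n^2)}$, the integral $\int_KW^{-1/2}dD$ is at most the integral over the unit cube of
\begin{equation}\label{gas}
\frac{\Delta(w)^2\Delta(y)^2\Delta(z)^2}
{\prod_{i\le m,\,j\le n}(\eps+w_i+y_j)^2(\eps+w_i+z_j)^2\ \prod_{i,j\le n}(\eps+y_i+z_j)} .
\end{equation}
For $x,x'\in[0,1]$ we have
\[
|x-x'|\le\max(\eps,x,x')\le\eps+x+x',\qquad
\log\max(\eps,x,x')=-\int_\eps^1{\bf 1}_{x\le s}{\bf 1}_{x'\le s}\frac{ds}s .
\]
Let $n_w,n_y,n_z$ count the points of each family in $[0,s]$. The logarithm of (\ref{gas}) is at most
\[
\int_\eps^1\Big[-n_w^2-n_y^2-n_z^2+2n_w(n_y+n_z)+n_yn_z+3n\Big]\frac{ds}s .
\]
With $h=(n_y+n_z)/2$ we have $n_y^2+n_z^2-n_yn_z\ge h^2$. The quadratic part of the bracket is then at most $3n_w^2-(h-2n_w)^2$. Since $n_w\le n/2$, this is at most $3n^2/4$, and
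\begin{equation}\label{upO}
\int_KW^{-1/2}dD\le e^{O(n^2)}\eps^{-3n^2/4-3n}.
\end{equation}
Equations (\ref{I}), (\ref{lowU}) and (\ref{upO}) give $I_2^{1/2}/I_1\ge e^{O(n^2)}\eps^{-n^2/4+2n}$. As $N^2=100n^2$, Theorem \ref{normal} follows from Lemma \ref{laplace}. \qed

\section{General real matrices}

\subsection{The converse of the universality property}

Call a real $k\times k$ matrix $A$ \emph{universal} if
\[
\lim_{n\to\infty}\delta\big(A^{(pn)},B^{(n)}\big)=0
\]
for every $p\ge1$ and every real $kp\times kp$ matrix $B$.

\begin{theorem}\label{converse}
A real matrix is universal if and only if it is symmetric, or the sum of a skew-symmetric matrix and a multiple of the identity.
\end{theorem}

Sufficiency is (\ref{rule}). For necessity we show that universality passes to certain compressions, and that these lead from any non-collinear matrix to the example of section 2. Note that if $A$ is universal, so are $A^{(p)}$, the orthogonal conjugates of $A$, and $\alpha A+\alpha'$ for real $\alpha,\alpha'$.

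\subsection{Freezing a subspace}

For $\omega=\omega_1+i\omega_2\ne0$, let $\lambda_\omega$ be the largest eigenvalue of $\omega_1A_1+\omega_2A_2$ and $V_\omega$ its eigenspace. Then $\overline{V_\omega}=V_{\bar\omega}$. A \emph{frame} is a finite set of pairs $(\omega,w)$ with $w\in V_\omega$, stable under complex conjugation. The span $R$ of its vectors has a real projection. The compression $A_R$ of $A$ to $R^\perp$ is therefore a real matrix.

From now on, fixed vectors and matrices are tacitly tensored with the identity when necessary. For sequences bounded in operator norm, $X\approx Y$ means $\|X-Y\|_2=o(\sqrt n)$. A frame is \emph{rigid} if, along any sequence $n\to\infty$, and for any unitaries $U$ such that
\begin{equation}\label{ground}
(1-V_\omega)Uw\approx0\quad\hbox{for all $(\omega,w)$ in the frame},
\end{equation}
there are unitaries $g$ commuting with $A$ such that $(1-R)g^{-1}UR\approx0$.

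For example, a basis of $V_\omega$ and its conjugate form a rigid frame, with $g=1$. We call the passage to $A_R$ for $R=V_\omega+V_{\bar\omega}$ a \emph{deletion}.

\begin{lemma}\label{freeze}
If $A$ is universal and $R\ne\C^k$ is spanned by a rigid frame, then $A_R$ is universal.
\end{lemma}

\begin{proof}
The matrix $B_0=\sum\bar\omega\,ww^\dagger$, summed over the frame, is real. Up to an additive constant, $-\re\Tr AUB_0U^\dagger$ equals
\[
E(U)=\sum\Tr\big[(\lambda_\omega-\omega_1A_1-\omega_2A_2)Uww^\dagger U^\dagger\big]\ge0,
\]
and $E(1)=0$. Let $X(U)$ be the compression of $U^\dagger AU$ to $R^\perp$. If $E(U)=o(n)$, then (\ref{ground}) holds. By rigidity $g^{-1}U$ is close to a unitary that commutes with $R$. Thus $X(U)\approx uA_Ru^\dagger$ for some unitary $u$.

If $U$ is real, $u$ may be taken real along a subsequence. Indeed complex conjugation shows that $[u^tu,A_R]\approx0$. Pass to a subsequence on which the spectral measure of $u^tu$ converges, and take a square root whose cut avoids the atoms of the limit. Approximation by Laurent polynomials gives $[(u^tu)^{1/2},A_R]\approx0$. So we may replace $u$ by $u(u^tu)^{-1/2}$, which is real orthogonal.

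It follows that for every $\eta>0$ there is $\gamma>0$ with the following property, for either group. If $n$ is large and $E(U)\le\gamma N$, then $X(U)$ is within Hilbert--Schmidt distance $\eta\sqrt N$ of the orbit of $A_R$.

Let $k'=\dim R^\perp$, let $B'$ be real of size $k'p$, and let $B''$ be $(k'/k)B'$ extended by zero on $R\otimes\C^p$. Averaging over right multiplication by the orthogonal or unitary group of $R^\perp$ gives, for $N=kpn$,
\[
\frac{Z(A,tB_0+B'')}{Z(A,tB_0)}=\big\langle Z(X(U),B')\big\rangle_t .
\]
The average is taken with the weight $e^{-\beta NtE(U)}$. By (\ref{elem}), the event $E>\gamma N$ has probability at most $e^{(C_\gamma-t\gamma/2)N^2}$, whereas $|\log Z(X(U),B')|\le CN^2$ always. For large $t$, the logarithm of the right side is therefore $\log Z(A_R,B')+O(\eta N^2)$. Hence
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\big|k^2\delta(A,tB_0+B'')-k^2\delta(A,tB_0)-k'^2\delta(A_R,B')\big|=0 .
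\]
The first two terms tend to zero for each $t$, and so does the third.
\end{proof}

To verify rigidity we use a consequence of polar decomposition. If $\Xi$ is injective, $\Xi'$ has the same size and $\Xi'^\dagger\Xi'\approx\Xi^\dagger\Xi$, then $\Xi'\approx g\Xi$ for some unitary $g$.

\subsection{Proof of Theorem \ref{converse}}

\subsubsection{The normal case.}\label{normalcase}

Suppose that $A$ is normal, universal and not collinear. The convex hull of its spectrum is a polygon with vertices $z_1,\dots,z_\ell$ in cyclic order, $\ell\ge3$. Let $e_j$ be a unit eigenvector for $z_j$. Choose a real interior point $z_*$ that is not an eigenvalue, and fix $\eps$ so that the bound in Theorem \ref{normal} is positive. For small $\eta>0$, the eigenvalues $\zeta_1,\dots,\zeta_{10}$ of $z_*+\eta A_\eps$ are interior points, and are closer to $z_*$ than any eigenvalue of $A$. Write
\[
\zeta_\alpha=\sum_j p_{\alpha j}z_j,\qquad p_{\alpha j}>0,\qquad \sum_jp_{\alpha j}=1 .
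\]

We work with $A^{(20)}$. Let $f_\alpha,\bar f_\alpha$ be an orthonormal basis of $\C^{20}$. Among the vectors $p_{\alpha j}^{-1/2}e_j\otimes f_\alpha$ and their conjugates, twenty have the eigenvalue $z_j$, one for each basis vector. Let these be the columns of $\Xi_j$. Put $W_j=\Xi_j-\Xi_{j+1}$, with indices modulo $\ell$. The columns of $\pm W_j$, paired with the outer normal to the edge $[z_j,z_{j+1}]$, form a frame.

This frame is rigid. Under (\ref{ground}), $UW_j$ is approximately supported on the eigenvalues lying on that edge. Project the identity $\sum_jUW_j=0$ on each eigenspace of $A$. An eigenvalue interior to an edge contributes nothing, and at a vertex the two contributions are opposite. So $UW_j\approx\Xi'_j-\Xi'_{j+1}$, where $\Xi_j'$ has its range in the eigenspace of $z_j$. Since $\ell\ge3$,
\[
\Xi_j'^\dagger\Xi'_j\approx-W_{j-1}^\dagger W_j=\Xi_j^\dagger\Xi_j .
\]
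Hence $\Xi'_j\approx g\Xi_j$ for all $j$, with one unitary $g$ preserving every eigenspace. Thus $UW_j\approx gW_j$.

In the span of the $e_j\otimes f_\alpha$, the orthogonal complement of the frame is the line through $\sum_jp_{\alpha j}^{1/2}e_j\otimes f_\alpha$. The compression of $A$ to this line is $\zeta_\alpha$. So the compressed matrix is the direct sum of $(z_*+\eta A_\eps)^{(2)}$ and a normal matrix with spectrum in that of $A$.

If $z$ is an eigenvalue of the second summand farthest from $z_*$, then $V_{z-z_*}$ is exactly its eigenspace. Repeated deletions therefore remove that summand. By Lemma \ref{freeze}, $A_\eps^{(2)}$ is universal, which contradicts Theorem \ref{normal}.

\subsubsection{The non-normal case.}

Decompose $\C^k$ into irreducible blocks for the algebra generated by $A_1,A_2$. Let $\nu_d$ be the number of \emph{inequivalent} blocks of dimension $d$. We compare two sequences $(\nu_d)$ at the largest $d$ where they differ. This is a well-ordering.

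Suppose that Theorem \ref{converse} is false, and take a universal non-collinear $A$ with $(\nu_d)$ minimal. By section \ref{normalcase}, $A$ is not normal. The projection on $V_\omega+V_{\bar\omega}$ belongs to the algebra, so a deletion acts in the same way on equivalent blocks, and lowers $(\nu_d)$. Every deletion of $A$ is therefore collinear or empty.

Appendix B describes such matrices. Write $V(s)=V_{1+is}$. Call a block \emph{cyclic} if $A_1=2yy^\dagger-1$ on it, where $y$ is a unit vector cyclic for $A_2$. A cyclic block is irreducible.

\begin{lemma}\label{minimal}
Let $A$ be real and not normal, with all its deletions collinear or empty. After a real affine change $A\to\alpha A+\alpha'$, $\alpha\ne0$, one of the following holds.

{\rm(I)} $A$ is an orthogonal sum of cyclic blocks, and possibly of a summand on which $A_1<1$. For small $s>0$, the largest eigenvalue of $A_1+sA_2$ is not attained in a block of dimension one.

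{\rm(II)} Over $\C$, $A$ is a $4\times4$ matrix tensored with the identity of a space $\CM$. There are $s,s'>0$ such that $V(\pm s)=v_\pm\otimes\CM$ and $V(\pm s')=v'_\pm\otimes\CM$, where the four scalar products of the unit vectors $v_\pm$ with the unit vectors $v'_\pm$ are nonzero. The direct sum of the deletions at $1+is$ and $1+is'$ is normal and not collinear.
\end{lemma}

\emph{Case (I).} A cyclic block is determined by the spectral measure $\mu$ of $A_2$ in the vector $y$. For $s$ near $0$, the largest eigenvalue $\lambda(s)$ of $A_1+sA_2$ on it is simple and analytic. Its unit eigenvector $v(s)$ is close to $y$, and
\[
2\int\frac{\mu(dx)}{\lambda(s)+1-sx}=1 .
\]
So the function $\lambda$ determines the Stieltjes transform of $\mu$, and hence the block. By analyticity, for all small $s>0$ the largest eigenvalue is attained in a single class $\pi$ of blocks. Its dimension is at least two.

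The points $z(s)=\langle v(s),Av(s)\rangle=\lambda-s\lambda'+i\lambda'$ satisfy $z'(s)=(i-s)\lambda''(s)$. Here $\lambda''(0)$ is the variance of $\mu$, which is positive. They thus trace a strictly convex arc. Fix three distinct small positive values of $s$.

In $A^{(6)}$, the sum of all blocks of class $\pi$ or $\bar\pi$ can be written as an orthogonal sum $\bigoplus_\alpha(L_\alpha\oplus\bar L_\alpha)$ with at least three terms, each $L_\alpha$ being a copy of $\pi$. (If $\pi\cong\bar\pi$, use an orthonormal basis $f_j,\bar f_j$ of $\C^6$.) In $L_\alpha$ choose the vector $v(s_\alpha)$, where the $s_\alpha$ range over all three values. These vectors and their conjugates form a frame.

In each isotypic component, the frame vectors have the form $v_j\otimes\xi_j$ with all $v_j$ close to $y$. So $\langle v_i,v_j\rangle\ne0$, and the $\xi_j$ are orthonormal. Condition (\ref{ground}) gives $U(v_j\otimes\xi_j)\approx v_j\otimes\xi'_j$. Comparing scalar products, we get $\xi_i'^\dagger\xi'_j\approx\delta_{ij}I_n$. A unitary of the multiplicity space then takes the $\xi_j$ approximately to the $\xi'_j$, and the frame is rigid.

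The compression is universal by Lemma \ref{freeze}. It replaces all blocks of class $\pi$ or $\bar\pi$ by smaller ones, so it lowers $(\nu_d)$. Its numerical range contains the normalized traces $(\Tr\pi-z(s_\alpha))/(\dim\pi-1)$, which do not lie on a line. This contradicts minimality.

\emph{Case (II).} In $A^{(2)}$, take as a frame conjugate bases of $V(\pm s)\otimes e_1$ and of $V(\pm s')\otimes e_2$, where $e_1,e_2$ is the standard basis of $\R^2$. Under (\ref{ground}), $U$ acts on these four subspaces through approximate isometries
\[
\xi_\pm,\ \xi'_\pm:\ \CM\otimes\C^n\to\CM\otimes\C^{2n}.
\]
As the four scalar products are nonzero, both of $\xi_\pm$ are approximately orthogonal to both of $\xi'_\pm$. So the square matrix $(\xi_+,\xi'_+)$ is close to a unitary $g$. Moreover $g^{-1}\xi_\pm$ map approximately into the first half of $\CM\otimes\C^{2n}$, and $g^{-1}\xi'_\pm$ into the second half. The frame is therefore rigid. The compression is universal, normal and not collinear, which contradicts section \ref{normalcase}. \qed

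\subsection{The Gaussian case}

The preceding examples have large multiplicities. The rule also fails when $A$ is generic in the probabilistic sense, and then the two exponents already have different maxima.

\begin{theorem}\label{gauss}
Let $A_N$ have independent real centred Gaussian entries of variance $1/N$. There are real matrices $B_N$, functions of $A_N$, and a constant $C$ such that almost surely $\limsup\|B_N\|\le C$ and
\begin{equation}
\liminf_{N\to\infty}\delta(A_N,tB_N)\ge\frac t{24}-C\log t\qquad\hbox{for all }t\ge2 .
\end{equation}
\end{theorem}

\begin{proof}
Write $A_N=H+\Omega$, with $H$ symmetric and $\Omega$ skew-symmetric. These are independent, and almost surely their norms are eventually bounded by a constant. Condition on $H$ and work in its ordered eigenbasis, which leaves the law of $\Omega$ unchanged. Split the basis into three consecutive parts of size $N/3+O(1)$, with projections $\Pi_1,\Pi_2,\Pi_3$. For a constant $\lambda$ to be chosen, put
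\[
\Omega'=\sum_{j\ne l}\Pi_j\Omega\Pi_l,\qquad B_N=\lambda H+\Omega',\qquad f(U)=\Tr\Omega U\Omega'U^\dagger .
\]
Then
\begin{equation}\label{en}
\re\Tr A_NUB_NU^\dagger-\lambda\Tr H^2=f(U)-\tfrac\lambda2\|[H,U]\|_2^2 .
\end{equation}
At $U_0=\sum_je^{2\pi ij/3}\Pi_j$, this equals $\frac12\|\Omega'\|_2^2=N/6+o(N)$.

We claim that (\ref{en}) is at most $N/8$ on $\rO(N)$. For fixed $O$, let $m_j=\Tr(O\Pi_j)/\Tr\Pi_j\in[-1,1]$. Wick's rule gives
\[
\mathbb Ef(O)=-\frac N9(m_1m_2+m_2m_3+m_3m_1)+O(1)\le\frac N9+O(1),
\]
because a function affine in each $m_j$ is largest at a corner of the cube. As a quadratic form in standard Gaussian variables, $f(O)$ has norm at most $C/N$. By the Hanson--Wright inequality \cite{RV}, it exceeds its mean by $N/200$ with probability at most $2e^{-cN^2}$, for an absolute $c>0$. Also $|f(O)-f(O')|\le N/200$ whenever $\|O-O'\|_2\le\eta\sqrt N$, for a small absolute $\eta$.

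Now split the basis into $\ell$ consecutive groups of nearly equal size. By the semicircle law, eigenvalues of $H$ in distinct non-adjacent groups eventually differ by at least $1/(C\ell)$. So the set
\[
\mathcal S=\{O:\ \|[H,O]\|_2^2\le\gamma N\}
\]
lies within distance $C\ell\sqrt{\gamma N}$ of a linear space of dimension at most $4N^2/\ell$. Choose $\ell$ large and then $\gamma$ small. Then $\mathcal S$ has an $\eta\sqrt N$-net, independent of $\Omega$, with at most $(C/\eta)^{4N^2/\ell}\le e^{cN^2/2}$ points. A union bound and the Borel--Cantelli lemma give $f\le N/8$ on $\mathcal S$ for large $N$. Take $\lambda=2/\gamma$. Outside $\mathcal S$, (\ref{en}) is negative, since $f\le\|\Omega\|_2^2=N/2+o(N)$. This proves the claim.

Finally, bound $\ZO$ by the maximum of its integrand, and restrict $\ZU$ to $\|U-U_0\|\le1/t$. The theorem follows from (\ref{elem}) and $\frac16-\frac18=\frac1{24}$.
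\end{proof}

\section{Concluding remarks}

\begin{itemize}

\item In Theorem \ref{normal} the two exponents have the same maximum, and the coefficients of $\log t$ agree as well. The difference comes from the fluctuation determinant. The unitary integral gains from configurations in which all $u_i$ are close to $1$. Complex conjugation sends $u$ to $-u$, and a real matrix can place at most half of the $u_i$ there.

\item By (\ref{elem}), the failure in Theorem \ref{normal} survives small perturbations of $A$ and $B$, uniformly in $N$. In particular it occurs for normal matrices with simple spectra. As the rule holds for small $t$ by \cite{CGM}, no expansion in powers of the coupling can detect it.

\item Theorem \ref{converse} classifies matrices of the form $A\otimes I$. Theorem \ref{gauss} treats one further natural sequence, but we do not prove the classification for arbitrary bounded sequences $A_N$. We also leave open whether $\liminf\delta\ge0$ always holds. Our counterexamples do not require the two free energies to converge separately.

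\item \emph{Historical remarks}. The large $N$ limit for Hermitian matrices was found by Matytsin \cite{Ma}. It was established for $\beta=1,2$ by Guionnet and Zeitouni \cite{GZ}, and another derivation of the $\frac12$-rule is given in \cite{BBMP}. Zuber \cite{Zu} added the skew-symmetric case and the conjecture for general real matrices. The closest earlier result is section 9 of \cite{CGM}, which proves the rule for polynomial potentials with small coefficients. Non-Hermitian integrals of rank one are studied at saddle-point level in \cite{BP}.

The principle that a large $N$ equivalence requires unbroken charge conjugation is known in gauge theory, notably from \"Unsal and Yaffe \cite{UY}. The selection of ground states by their fluctuations is the ``order by disorder'' of \cite{Vi}. The frame of section \ref{normalcase} is built from a Naimark dilation, and the three phases in the proof of Theorem \ref{gauss} are those of the classical frustrated triangle.

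\end{itemize}

\section*{Appendix A. Laplace's method, uniformly in $N$}

We prove Lemma \ref{laplace}. Let $v(\tau)$ be the Haar measure of $\{E\le\tau N\}$. We show that
\begin{equation}\label{volume}
v(\tau)=e^{O(N^2)}\tau^{q/2}I_\beta\qquad\hbox{for }\tau\le\tau_0(\eps).
\end{equation}
This suffices. The integral in the lemma is at least $e^{-\beta N^2}v(1/t)$. It equals $\int_0^\infty e^{-s}v(s/\beta N^2t)\,ds$, which is at most $e^{O(N^2)}t^{-q/2}I_\beta+e^{-\beta N^2t\tau_0}$. The last term is absorbed for large $t$, since $I_\beta\ge4^{-q}$.

Give $G$ and $K$ the Hilbert--Schmidt metric. From their volumes, which are products of volumes of spheres, one finds $\log(\vol G/\vol K)=-\frac q2\log N+O(N^2)$. The logarithm of the volume of the ball of radius $\sqrt N$ in $\gp$ has the same form. So the ellipsoid $\mathcal E_D(\tau)=\{X\in\gp:E(XD)\le\tau N\}$ satisfies
\begin{equation}\label{ell}
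\frac{\vol K}{\vol G}\,\vol\mathcal E_D(\tau)=e^{O(N^2)}\tau^{q/2}(\det\nolimits_\gp L_D)^{-1/2}.
\end{equation}

Consider the map $(D,X)\mapsto e^XD$ from $K\times\gp$ to $G$. Its Jacobian is the determinant of the compression to $\gp$ of $\int_0^1e^{-s\,{\rm ad}X}ds$. Its modulus is at most $1$ everywhere, and at least $2^{-q}$ when $\|X\|$ is below a small absolute constant. The map is also injective in that region. Indeed a coincidence gives $e^{X'}=e^Xe^Y$ with $Y$ small in the Lie algebra of $K$. But $(X,Y)\mapsto e^Xe^Y-X-Y$ is $\frac12$-Lipschitz for $\|\cdot\|_2$ on a small operator norm ball, so $X'=X$ and $Y=0$.

\emph{Lower bound.} Take $X$ uniform in $\mathcal E_D(\tau/4)$. It is the image of a uniform point of the unit ball of $\R^q$ under a linear map of norm at most $\sqrt{\tau N}/\eps$. For unit vectors $\xi,\xi'$, the number $\re\langle\xi,X\xi'\rangle$ thus exceeds $h\sqrt\tau/\eps$ with probability at most $e^{-h^2q/2N}$. A net of $e^{O(N)}$ pairs shows that $\|X\|\le C\sqrt\tau/\eps$ with probability at least $\frac12$. For such $X$ and small $\tau$,
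\[
E(e^XD)^{1/2}\le E(XD)^{1/2}+C\sqrt N\,\|X\|^2\le\sqrt{\tau N}.
\]
Together with (\ref{ell}) this gives the lower bound in (\ref{volume}).

\emph{Upper bound.} Let $E(U)\le\tau N$. The off-diagonal blocks of $U$ have total norm $d\le\sqrt{\tau N}/\eps$. A polar factor $D_0\in K$ of the block-diagonal part of $U$ satisfies $\|U-D_0\|_2\le\sqrt2\,d$. If $U$ and $D_0$ lie in different components of $\rO(N)$, their distance is at least $2$. We then multiply $D_0$ by a reflection in $\CH_0$, which at most doubles that distance. Within a component, geodesic distance is at most $\pi/2$ times Hilbert--Schmidt distance. A shortest geodesic from $K$ to $U$ therefore gives
\[
U=e^XD,\qquad D\in K,\quad X\in\gp,\quad\|X\|_2\le5\sqrt{\tau N}/\eps .
\]
Split $e^X-1-X$ according to whether the eigenvalues of $X$ have modulus at most $\eps$ or not. The first part has norm at most $\frac\eps2\|X\|_2\le3\sqrt{\tau N}$. The second has norm at most $10\sqrt{\tau N}/\eps$ and rank at most $r=25\tau N/\eps^4$. Matrices of this rank and norm are covered by $(C/\eps)^{CrN}$ balls of radius $\sqrt{\tau N}$; see \cite[Lemma 3.1]{CP}, applied to real and imaginary parts. For $\tau\le\tau_0(\eps)$ there are at most $e^{N^2}$ such balls.

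For the centre $Y$ of one of them we get $E((X+Y)D)\le C\tau N$, with $C$ absolute. For fixed $Y$ and $D$, these $X$ lie in a translate of $\mathcal E_D(4C\tau)$. Sum over $Y$, integrate over $D$, and use (\ref{ell}) and the bound on the Jacobian. This proves (\ref{volume}). \qed

\section*{Appendix B. Matrices whose deletions are all collinear}

We prove Lemma \ref{minimal}. Normalize the extreme eigenvalues of $A_1$ to $\pm1$, with eigenspaces $\CH_\pm$. On a cyclic block with $\langle y,A_2y\rangle=0$, the largest eigenvalue of $A_1+sA_2$ is $1+\frac12s^2\|A_2y\|^2+O(s^3)$, and it equals $1$ if the block has dimension one. So the last condition in (I) is automatic if all cyclic blocks are of this kind and one has dimension at least two.

Suppose that $A_1$ has at least three eigenvalues. It stays non-scalar after either of $\CH_\pm$ is deleted, so the compressions of $A_2$ to $\CH_\pm^\perp$ vanish. Thus $A_2$ only connects $\CH_+$ with $\CH_-$. A singular value decomposition then gives (I), with blocks of dimension at most two.

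Otherwise, on $\CH_+\oplus\CH_-$,
\[
A_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A_2=\begin{pmatrix}M&T\\T^\dagger&M'\end{pmatrix},\qquad T\ne0 .
\]
If $M=M'=0$ we conclude as before. Changing $A$ to $-A$ if necessary, assume $m=\|M\|>0$. As $M$ is purely imaginary, its spectrum is symmetric about zero.

For small $s>0$, the space $V(s)$ has an orthonormal basis that extends analytically to $s=0$. By first order perturbation theory its vectors have the form
\[
\big(x+O(s),\ \tfrac s2T^\dagger x+O(s^2)\big),\qquad Mx=mx .
\]
The same holds for $V(-s)=\overline{V(s)}$, with $s,m$ replaced by $-s,-m$. So $R_s=V(s)+V(-s)$ tends to an $M$-invariant subspace $R_0\subset\CH_+$ on which $M^2=m^2$. For $y\in\CH_-$, the vector $y_s=(1-R_s)y$ equals $y-\frac s{2m}MR_0Ty+O(s^2)$. Hence
\begin{align}
\langle y_s,(1+A_1)y_s\rangle&=\tfrac12s^2\|R_0Ty\|^2+O(s^3),\label{e1}\\
\langle y_s,A_2y_s\rangle&=\langle y,M'y\rangle-\tfrac sm\langle Ty,MR_0Ty\rangle+O(s^2).\label{e2}
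\end{align}
The compression of $A$ to $R_s^\perp$ is collinear, which leaves two possibilities.

(a) The compression of $A_2$ vanishes along a sequence $s\to0$. The limit gives $M'=0$ and $T=R_0T$. Then (\ref{e2}) gives $T^\dagger MT=0$.

(b) The compression of $A_1$ is scalar for all small $s>0$. The limit gives $R_0=\CH_+$, so $M^2=m^2$. Then (\ref{e1}) gives $T^\dagger T=\tau^2$ for a scalar $\tau>0$.

Suppose first that $M'=0$. In both cases $M^2T=m^2T$, and $T^\dagger T$ commutes with $T^\dagger MT$. Let $y$ run through a common orthonormal eigenbasis of these two matrices. The spaces ${\rm span}(y,Ty,MTy)$ are mutually orthogonal cyclic blocks of $-A$, and their complement lies in $\CH_+$. So (I) holds for $-A$.

Suppose now that $m'=\|M'\|>0$. Then (b) holds for both $A$ and $-A$. So $M^2=m^2$, $M'^2=m'^2$, and $T/\tau$ is unitary. Use it to identify $\CH_-$ with $\CH_+$. Let $(x,y)\in V(\pm s)$ have the eigenvalue $\lambda$. Eliminating $y$ gives
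\begin{equation}\label{elim}
\pm s(M+\gamma M')x=[\lambda-1-\gamma(\lambda+1)]\,x,\qquad
\gamma=\gamma(s)=\frac{s^2\tau^2}{(\lambda+1)^2-s^2m'^2}.
\end{equation}
These $x$ span $\CH_+$ for small $s$, since $R_0=\CH_+$. So $(M+\gamma M')^2$ is scalar, and hence so is $MM'+M'M$. If $M$ and $M'$ commute, their common eigenvectors split $A$ into cyclic blocks of dimension two, and (I) holds.

If they do not commute, these Clifford relations show that they generate a copy of $M_2(\C)$. Then $A$ is a $4\times4$ matrix tensored with the identity of a space $\CM$. Since $\dim V(\pm s)=\frac12\dim\CH_+=\dim\CM$, we have $V(\pm s)=v_\pm\otimes\CM$. Take $s$ small and $s'=s/2$, so that $\gamma(s)\ne\gamma(s')$.

Suppose that one of the $v_\pm$, say $(x,y)$, were orthogonal to one of the $v'_\pm$, say $(x',y')$. The two eigenvalue equations would make the matrix element of $A_1$ between them vanish too, so $x\perp x'$ in $\C^2$. By (\ref{elim}), $M+\gamma(s)M'$ and $M+\gamma(s')M'$ would then share an eigenbasis. This is impossible, as they do not commute.

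Finally, on the two deletions $A_1$ takes the scalar values $-1+\frac12\tau^2s^2+O(s^3)$ and $-1+\frac18\tau^2s^2+O(s^3)$, by (\ref{e1}). These are distinct, and $A_2$ does not vanish there, by (\ref{e2}). The direct sum of the deletions is thus normal and not collinear, and (II) holds. \qed

\begin{thebibliography}{99}

\bibitem{HC} Harish-Chandra, Differential operators on a semisimple Lie algebra, \emph{Amer. J. Math.} {\bf 79} (1957) 87--120.

\bibitem{IZ} C. Itzykson and J.-B. Zuber, The planar approximation II, \emph{J. Math. Phys.} {\bf 21} (1980) 411--421.

\bibitem{Zu} J.-B. Zuber, On the large $N$ limit of matrix integrals over the orthogonal group, \emph{J. Phys. A} {\bf 41} (2008) 382001, arXiv:0805.0315.

\bibitem{CGM} B. Collins, A. Guionnet and E. Maurel-Segala, Asymptotics of unitary and orthogonal matrix integrals, \emph{Adv. Math.} {\bf 222} (2009) 172--215.

\bibitem{GZ} A. Guionnet and O. Zeitouni, Large deviations asymptotics for spherical integrals, \emph{J. Funct. Anal.} {\bf 188} (2002) 461--515; addendum, {\bf 216} (2004) 230--241.

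\bibitem{Co} B. Collins, Product of random projections, Jacobi ensembles and universality problems arising from free probability, \emph{Probab. Theory Related Fields} {\bf 133} (2005) 315--344.

\bibitem{RV} M. Rudelson and R. Vershynin, Hanson--Wright inequality and sub-Gaussian concentration, \emph{Electron. Commun. Probab.} {\bf 18} (2013) no.~82.

\bibitem{Ma} A. Matytsin, On the large-$N$ limit of the Itzykson--Zuber integral, \emph{Nucl. Phys. B} {\bf 411} (1994) 805--820.

\bibitem{BBMP} J. Bun, J.-P. Bouchaud, S. N. Majumdar and M. Potters, Instanton approach to large $N$ Harish-Chandra--Itzykson--Zuber integrals, \emph{Phys. Rev. Lett.} {\bf 113} (2014) 070201.

\bibitem{BP} P. Bousseyroux and M. Potters, Phase transitions in non-Hermitian spherical integrals, arXiv:2609.20685.

\bibitem{UY} M. \"Unsal and L. G. Yaffe, (In)validity of large $N$ orientifold equivalence, \emph{Phys. Rev. D} {\bf 74} (2006) 105019.

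\bibitem{Vi} J. Villain, R. Bidaux, J.-P. Carton and R. Conte, Order as an effect of disorder, \emph{J. Physique} {\bf 41} (1980) 1263--1272.

\bibitem{CP} E. J. Cand\`es and Y. Plan, Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements, \emph{IEEE Trans. Inform. Theory} {\bf 57} (2011) 2342--2359.

\end{thebibliography}

\end{document}
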